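\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\CH{\mathcal{CH}}
\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\Re{{\rm Re\,}}
\def\supp{{\rm supp\,}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preex}{Example}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\title{A Hartogs theorem for Coleff-Herrera currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $\dbar$-closed $(*,p)$-current of order zero is a
Coleff-Herrera current on an analytic variety as soon as it is concentrated
on a Borel set that meets almost every coordinate $p$-plane in a locally
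finite set. Nothing is assumed about its support, and there is no hypothesis
of positivity, integrality, or finite Hausdorff measure. This extends the
structure theorem of King, Harvey-Shiffman and Alexander from holomorphic
chains to residue currents, and gives a short new proof of that theorem.
We also prove that a $\dbar$-closed $(n,p)$-current of any order, whose support
has locally finite Minkowski content of codimension $2p$, has the same traces
as a unique Coleff-Herrera current.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$, fix $0<p<n$, and put $q=n-p$.
Every analytic variety $Z\subset X$ of pure codimension $p$ carries a sheaf
$\CH_Z$ of Coleff-Herrera currents. A $\dbar$-closed $(*,p)$-current supported by
$Z$ belongs to this sheaf if it is annihilated by the conjugates of the
holomorphic functions that vanish on $Z$ and has the standard extension
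property, SEP, which is recalled at the end of this section.

\smallskip
The basic examples are the Lelong current $[Z]$ and the product
$$
\mu^f=\dbar\frac{1}{f_1}\w\ldots\w\dbar\frac{1}{f_p}
$$
of \cite{CH}, where $f$ is a complete intersection. Such currents are the
canonical representatives of moderate cohomology, \cite{DS}, \cite{Bj}.
Andersson, \cite{An}, characterized $\mu^f$ among them by a cohomological
condition, and showed that each of them factors through residue currents
supported by $Z$. In all these results the variety is given in advance. The
subject of this paper is how to recognize a Coleff-Herrera current when no
variety is given.

\smallskip
For Lelong currents there is a classical answer: a $d$-closed locally
rectifiable $(p,p)$-current with integer multiplicities is a holomorphic chain.
King, \cite{K}, proved this for positive currents. Harvey and Shiffman,
\cite{HS}, proved it when the support has zero Hausdorff measure $\H^{2q+1}$,
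and conjectured that this hypothesis is superfluous. The conjecture was settled
for $p=1$ by Shiffman, \cite{S2}, and in general by Alexander, \cite{Al2}.
Teh and Yang, \cite{TY}, allow real multiplicities, provided that the support
has locally finite $\H^{2q}$-measure. For positive plurisubharmonic currents and
pseudoconcave sets, see Dinh and Lawrence, \cite{DL}.

Dolbeault, \cite{Do}, asked for a counterpart of this theorem for residue
currents. These are only $\dbar$-closed. Moreover, their multiplicities vary
holomorphically and may vanish, so there is neither a sign nor a lower bound
to work with. Our main result is that it is enough to count points on planes.
By a {\it coordinate $p$-plane} in $\C^n$ we mean a set $\{z_J=t\}$, where
$J\subset\{1,\ldots,n\}$ has $q$ elements and $t\in\C^q$.

\begin{thm}\label{main}
Let $\mu$ be a $\dbar$-closed $(*,p)$-current of order zero in an open set
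$\Omega\subset\C^n$. The following are equivalent:

\noindent (i) The support $Z$ of $\mu$ is empty or an analytic variety of pure
codimension $p$, and $\mu\in\CH_Z$.

\noindent (ii) $\mu$ is concentrated on a Borel set whose intersection with
almost every coordinate $p$-plane is locally finite in $\Omega$.
\end{thm}

The Borel set need not be closed, so a priori the support of $\mu$ could be all
of $\Omega$. The number of points on the plane $\{z_J=t\}$ is not required to be
a bounded, or even an integrable, function of $t$.

If $p=1$ and $\mu=\dbar u$, then (ii) implies that $u$ is meromorphic on almost
every coordinate line, and (i) implies that $u$ is meromorphic. In this case the
theorem follows from Shiffman's version of Hartogs' theorem on separate
analyticity, \cite{S2}, \cite{S3}. Theorem~\ref{main} is thus a Hartogs theorem
in arbitrary codimension, where no function $u$ is available.

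\begin{cor}\label{size}
A $\dbar$-closed $(*,p)$-current of order zero on $X$ that is concentrated on a
Borel set of locally finite $\H^{2q}$-measure is a Coleff-Herrera current.
\end{cor}

\begin{cor}\label{chain}
A $d$-closed $(p,p)$-current of order zero that satisfies (ii) is a locally
finite sum $\sum c_j[Z_j]$, where $c_j\in\C$ and the $Z_j$ are irreducible
varieties of codimension $p$.
\end{cor}

A rectifiable current with integer multiplicities is concentrated on a set of
locally finite $\H^{2q}$-measure, so Corollary~\ref{chain} contains the theorem
of King, Harvey-Shiffman and Alexander. Our proof does not use that theorem, nor
any rectifiability. Its main step is a lower bound for the projections of $\mu$
near each point of its support, Proposition~\ref{lower}.

\smallskip
For currents of positive order the conclusion (i) cannot hold, since one can
always add an exact current supported at a point. What can be recovered is the
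residue part. We say that an open set $V\subset X$ with holomorphic coordinates
$(z,w)$ is a {\it chart adapted to} a closed set $S$ if the coordinates identify
$V$ with a bounded polydisc $\Delta\times D\subset\C^q\times\C^p$, and
$S\cap V\subset\Delta\times K$ for some compact $K\subset D$. Let $\pi(z,w)=z$.
If $\mu$ is a $\dbar$-closed $(n,p)$-current with support in $S$, then the
direct images $\pi_*(g\mu)$, $g\in\O(V)$, are holomorphic $q$-forms on $\Delta$.
We call them the {\it traces} of $\mu$ in $V$. For a Coleff-Herrera product they
are the usual Grothendieck residues, with $z$ as a parameter.

We say that $S$ is {\it thin} if each compact subset of $S$ can be covered by
$C\epsilon^{-2q}$ balls of radius $\epsilon$, for some $C$ and some sequence
$\epsilon\to0$. In other words, $S$ has locally finite lower Minkowski content
of dimension $2q$. Analytic varieties of codimension $p$ are thin.

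\begin{thm}\label{higher}
Let $\mu$ be a $\dbar$-closed $(n,p)$-current on $X$, of any order, whose support
$S$ is thin. Then there is a unique Coleff-Herrera current on $X$, supported by a
(possibly empty) analytic variety $Z\subset S$ of pure codimension $p$, that has
the same traces as $\mu$ in every chart adapted to $S$.
\end{thm}

When $S$ is analytic, this current is the Coleff-Herrera term in the
Dickenstein-Sessa decomposition, \cite{DS}, \cite{Bj}. In positive order we do
not obtain a criterion, free of varieties, for $\mu$ to be equal to its residue
part. In Section~\ref{sharp} we show that ``locally finite'' cannot be replaced by
``countable'' in Theorem~\ref{main}, that all the families of coordinate planes are
needed, and that Minkowski content cannot be replaced by Hausdorff measure in
Theorem~\ref{higher}.

\smallskip
We use the SEP in its classical form: {\it if $h$ is holomorphic and does not
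vanish identically on any irreducible component of $Z$, then
$\chi(|h|/\epsilon)\mu\to\mu$ as $\epsilon\to0$.} Here $\chi$ is smooth, vanishes
near $0$, and equals $1$ near $\infty$. For an equivalent definition, see
\cite[Section~5]{An}.

\section{Slices and traces}\label{prel}

The conditions in Theorem~\ref{main} can be checked for the coefficient of each
$dz_I$ separately. From now on all currents therefore have bidegree $(n,p)$, unless otherwise stated, and
act on $(0,q)$-forms. For the sake of induction we also allow $q=0$. If $\mu$ has
order zero we write
$$
\Big\la\mu,\sum_{|J|=q}'\phi_J\,d\bar z_J\Big\ra=\sum_{|J|=q}'\int\phi_J\,d\mu^J,
$$
where the $\mu^J$ are complex measures, and we put $|\mu|=\sum|\mu^J|$. Let
$\pi_J(z)=z_J$. Lebesgue measure is denoted by $\lambda$, and total mass by
$\|\cdot\|$.

\begin{lma}\label{cauchy}
Let $q\ge1$ and let $\Omega\subset\C^n$ be bounded. If $\nu$ has compact support in
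$\Omega$, and $\nu$ and $\dbar\nu$ have order zero, then $(\pi_J)_*\nu^J$ is an
integrable function with $L^1$-norm at most $C\|\dbar\nu\|$. The constant depends
only on $\Omega$.
\end{lma}

\begin{proof}
Put $u=(\pi_J)_*\nu^J$. For $j\in J$ we have
$\dbar(\phi(z_J)d\bar z_{J\setminus j})=\pm(\partial\phi/\partial\bar z_j)d\bar z_J$,
so $\partial u/\partial\bar z_j$ is a measure of mass at most $\|\dbar\nu\|$. If
$E$ is the fundamental solution of the Laplacian in $\C^q$, then
$u=4\sum_j(\partial E/\partial z_j)*(\partial u/\partial\bar z_j)$. The kernels
are locally integrable, and $u$ has support in a fixed bounded set.
\end{proof}

Let $\mu$ be $\dbar$-closed and of order zero. The lemma applies to $\chi\mu$ for
each test function $\chi$. If $N\subset\C^q$ is a Borel null set, it follows that
$\chi$ has integral zero with respect to $\mu^J$ over $\pi_J^{-1}N$. Since $\chi$
is arbitrary,
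\begin{equation}\label{ac}
|\mu^J|(\pi_J^{-1}N)=0.
\end{equation}
If $\mu$ has finite mass in a polydisc $\Omega$, we can therefore disintegrate:
$$
\mu^J=\int\mu^J_t\,d\lambda(t),\qquad |\mu^J|=\int|\mu^J_t|\,d\lambda(t),
$$
where $\mu^J_t$ is a measure on $\Omega\cap\{z_J=t\}$. Let $\F_q(\Omega)$ be the
class of $\dbar$-closed currents of finite mass in $\Omega$ such that $\mu^J_t$ has
finite support for each $J$ and almost all $t$. Thus $\F_0$ consists of the
measures with finite support. The class $\F_q$ is preserved under restriction to
smaller polydiscs and under multiplication by bounded holomorphic functions. If
$\mu$ satisfies (ii) in Theorem~\ref{main}, then it belongs to $\F_q$ in each
relatively compact polydisc.

Assume that $q\ge1$ and fix $j$. For $J\ni j$ we can integrate $\mu^J_t$ with
respect to all the variables except $t_j=s$. This gives currents $\mu_{j,s}$ of
order zero on the hyperplanes $\{z_j=s\}$, acting on $(0,q-1)$-forms, such that
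\begin{equation}\label{hyp}
\la\mu,\phi(z_j)d\bar z_j\w\xi\ra=\int\phi(s)\la\mu_{j,s},\xi\ra\,d\lambda(s).
\end{equation}
Take $\xi=\dbar\eta$, where $\eta$ runs through a countable dense set of test forms
in the remaining variables. We find that $\mu_{j,s}$ is $\dbar$-closed for almost
all $s$. By Fubini's theorem, if $\mu\in\F_q$, then $\mu_{j,s}\in\F_{q-1}$ for
almost all $s$.

\begin{lma}\label{struct}
Let $\mu$ be $\dbar$-closed, of order zero, and supported by an analytic set $W$ of
dimension at most $q$. Then $Z=\supp\mu$ is a union of $q$-dimensional
irreducible components of $W$, and $\mu\in\CH_Z$. Moreover,
\begin{equation}\label{omega}
\la\mu,\xi\ra=\int_{Z_{reg}}\omega\w\xi,
\end{equation}
where $\omega$ is a holomorphic $q$-form on $Z_{reg}$ that does not vanish
identically on any component.
\end{lma}

\begin{proof}
The case $q=0$ is obvious. For $q\ge1$, by \eqref{ac}, $\mu$ has no mass on
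analytic sets of dimension less than $q$. Near a regular point of dimension $q$,
choose coordinates $(u,v)$ such that $W=\{v=0\}$. As $\mu$ has order zero,
$\bar v_k\mu=0$, and hence $d\bar v_k\w\mu=0$. Thus $\la\mu,\xi\ra$ depends only on
the pullback of $\xi$ to $W$. So $\mu$ is given by a $\dbar$-closed $(q,0)$-current
on $W$, i.e., by a holomorphic form. This proves \eqref{omega} and the statement
about the support. Any continuous function that vanishes on $Z$ annihilates $\mu$,
and the SEP follows by dominated convergence.
\end{proof}

Now let $\mu$ be $\dbar$-closed, of any order, in an open set $V\subset\C^n$. Let
$F\colon V\to\Delta\subset\C^q$ be holomorphic and proper on $S=\supp\mu$. For
$g\in\O(V)$ we have
$$
F_*(g\mu)=\Lambda(g)\,dt_1\w\ldots\w dt_q
$$
with $\Lambda(g)\in\O(\Delta)$. Let $\Lambda_t(g)$ be the value of this function
at $t$. Take a radial test function $\phi$ in the unit ball with integral $1$, and
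put $\phi_\epsilon=\epsilon^{-2q}\phi(\cdot/\epsilon)$. By the mean value
property, for small $\epsilon$ and a constant $c\ne0$,
\begin{equation}\label{mean}
\Lambda_t(g)=c\,\la\mu,g\,\phi_\epsilon(F-t)\,d\bar F_1\w\ldots\w d\bar F_q\ra.
\end{equation}
In the situation of Lemma~\ref{struct}, $F$ is a finite open map on $S$, since
compact analytic subsets of $\C^n$ are finite. Hence, for almost all $t$, the
fiber is finite and
\begin{equation}\label{atoms}
\Lambda_t(g)=\sum_{x\in S\cap F^{-1}(t)}\theta(x)g(x),\qquad \theta(x)\neq0,
\end{equation}
where $\theta=\omega/(dF_1\w\ldots\w dF_q)$.

The next lemma is a form of Kronecker's criterion for rationality. The use of such
a criterion in this context goes back to \cite{HS}.

\begin{lma}\label{hankel}
Let $\Delta\subset\C^q$ be a domain, let $K=\{|x_i|\le R_i\}\subset\C^N$, and let
$\Lambda\colon\C[x]\to\O(\Delta)$ be a linear map such that
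$|\Lambda_t(g)|\le C_t\sup_K|g|$ for each $t$. Fix $i$. Assume that for all $t$ in
a set that is not a null set, there is a nonzero polynomial $Q_t$ in one variable
with $\Lambda_t(Q_t(x_i)g)=0$ for all $g$. Then there is a monic polynomial
$P_i(t,x_i)$, with coefficients in $\O(\Delta)$ and roots in $|x_i|\le R_i$, such
that $\Lambda_t(P_i(t,x_i)g)=0$ for all $t$ and $g$.
\end{lma}

\begin{proof}
Let $v_k$ be the sequence $(\Lambda(x_i^kx^\beta))_\beta$ of holomorphic functions.
For some $d$, the vectors $v_0(t),\ldots,v_d(t)$ are linearly dependent for all
$t$ in a set that is not a null set. All their minors of order $d+1$ then vanish
identically, so $v_0,\ldots,v_d$ are dependent over the field of meromorphic
functions. Take the least $d$ with this property. We get a monic polynomial $P_i$
of degree $d$, with meromorphic coefficients, that satisfies the required identity.

For $t$ outside a proper analytic subset, the coefficients are holomorphic and
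$v_0(t),\ldots,v_{d-1}(t)$ are independent. Suppose that for such a $t$ we have
$P_i(t,x_i)=(x_i-a)\tilde P(x_i)$ with $|a|>R_i$. Since $1/(x_i-a)$ is a uniform
limit of polynomials on $K$, we get $\Lambda_t(\tilde Pg)=0$ for all $g$. This
contradicts the independence. Thus the roots lie in $|x_i|\le R_i$, and so the
coefficients are bounded and extend holomorphically to $\Delta$.
\end{proof}

\section{The lower bound}

Let $\mu\in\F_q(\Omega)$. For a Borel set $A\subset\Omega$ we put
$$
\sigma_J(A)=\lambda\{t:\ |\mu^J_t|(A)>0\}.
$$
If $q=0$, this is to be read as $1$ if $|\mu|(A)>0$ and as $0$ otherwise. Notice
that $\sigma_J$ takes no account of the size of the coefficients of $\mu$.

\begin{prop}\label{lower}
There is a constant $\epsilon>0$, depending only on $n$ and $q$, with the following
property. If $\mu\in\F_q(\Omega)$, and $P\subset\Omega$ is a polydisc with radii
$r_1,\ldots,r_n$ whose center lies in $\supp\mu$, then
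$$
\sum_{|J|=q}'\frac{\sigma_J(P)}{\prod_{j\in J}r_j^2}\ge\epsilon.
$$
\end{prop}

The proof has two ingredients. The first is a minimum principle.

\begin{lma}\label{minp}
Let $q\ge1$ and $\mu\in\F_q(\Omega)$. Let $\rho$ be a continuous function in
$\Omega$ such that $e^{-k\rho}\mu$ is $\dbar$-closed for $k=1,2,\ldots$. If
$\Re\rho\ge c$ on $\supp\mu$ outside a compact set $K\subset\Omega$, then
$\Re\rho\ge c$ on all of $\supp\mu$.
\end{lma}

\begin{proof}
Take a cutoff function $\chi$ in $\Omega$ that equals $1$ near $K$. For a monomial
$g$, put $\nu_k=\chi ge^{-k\rho}\mu$. Then
$\dbar\nu_k=ge^{-k\rho}\dbar\chi\w\mu$ has mass $O(e^{-kc})$. By
Lemma~\ref{cauchy}, the function
$$
u_k(t)=\int\chi ge^{-k\rho}\,d\mu^J_t
$$
has $L^1$-norm $O(e^{-kc})$. Fix $c'<c$. Then $\sum_ke^{kc'}|u_k|$ is integrable,
so $e^{kc'}u_k(t)\to0$ for almost all $t$.

Outside a null set of $t$, this holds for all monomials $g$, hence for all
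polynomials, and $\mu^J_t$ is a finite sum $\sum\theta_\ell\delta_{x_\ell}$.
Choose $g$ equal to $1$ at one of the points $x_\ell$ and $0$ at the others. We get
$$
\theta_\ell\,\chi(x_\ell)\,e^{k(c'-\rho(x_\ell))}\to0,\qquad k\to\infty.
$$
So $\theta_\ell\chi(x_\ell)=0$ whenever $\Re\rho(x_\ell)\le c'$. As $J$ and $c'$
are arbitrary, $\chi\mu$ vanishes in the open set $\{\Re\rho<c\}$. The part of
$\supp\mu$ in that set lies in $K$, and so it is empty.
\end{proof}

The second ingredient is that $\bar z$ is close to a holomorphic function on any
planar set of small area. This estimate is due to Ahlfors and Beurling, \cite{AB},
and Alexander, \cite{Al1}, applied it to projections of polynomial hulls. Let
$O_1,\ldots,O_n\subset\C$ be bounded open sets of area at most $\delta$, and put
$$
h_j(z)=\frac1\pi\int_{O_j}\frac{d\lambda(\zeta)}{z-\zeta}.
$$
Then $h_j$ is continuous and $\partial h_j/\partial\bar z=1_{O_j}$. Comparison with
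a disc centered at $z$ shows that $|h_j|\le2\sqrt{\delta/\pi}$. For $a\in\C^n$, the
function
\begin{equation}\label{rho}
\rho(z)=\sum_j(z_j-a_j)\big(\bar z_j-\bar a_j-h_j(z_j)\big)
\end{equation}
is therefore holomorphic in $O_1\times\cdots\times O_n$ and satisfies
\begin{equation}\label{rhoest}
\big|\rho(z)-|z-a|^2\big|\le C\sqrt\delta\,|z-a|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{lower}]
We use induction on $q$; the case $q=0$ is trivial. After translating and rescaling
each coordinate, we may assume that $P$ is the unit polydisc. Put
$\sigma=\sum\sigma_J(P)$, which is positive since $0\in\supp\mu$, and let
$P'=\frac12P$.

Let $E_j$ be the set of $s$ such that $\mu_{j,s}$ has positive mass in $P'$. For
almost all $s\in E_j$, the induction hypothesis applies to $\mu_{j,s}$ in a
polydisc with all radii $1/2$, centered at a point of $P'$. This polydisc lies in
$P$. Integrating the resulting inequality with respect to $s$, we get
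$$
\lambda(E_j)\le C\sum_{J\ni j}\sigma_J(P)\le C\sigma.
$$
Choose bounded open sets $O_j\supset E_j$ of area at most $(C+1)\sigma$, and define
$\rho$ by \eqref{rho} with $a=0$.

We claim that $e^{-k\rho}\mu$ is $\dbar$-closed in $P'$. Let $\rho_\eta$ be
obtained from $\rho$ by replacing each $h_j$ by a standard mollification. Then
$\rho_\eta\to\rho$ locally uniformly as $\eta\to0$, and
$$
\dbar(e^{-k\rho_\eta}\mu)=-ke^{-k\rho_\eta}\sum_jz_j\,b_{j,\eta}(z_j)\,d\bar z_j\w\mu,
$$
where $0\le b_{j,\eta}\le1$ and $b_{j,\eta}\to0$ at each point of $O_j$. In $P'$
the current $d\bar z_j\w\mu$ is concentrated on $\{z_j\in E_j\}$. So the right hand
side tends to $0$ by dominated convergence, which proves the claim.

By \eqref{rhoest}, $\Re\rho\ge1/16-C'\sqrt\sigma$ in $P'$ outside the ball
$|z|\le1/4$. By Lemma~\ref{minp} the same inequality holds at the origin, where
$\rho=0$. Hence $\sqrt\sigma\ge1/(16C')$.
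\end{proof}

The radii in Proposition~\ref{lower} are independent of each other. If we let just
one of them tend to zero, we can pass from the slices to the support.

\begin{cor}\label{suppslice}
If $q\ge1$ and $\mu\in\F_q(\Omega)$, then for each $j$ and almost all $s$,
$$
\supp\mu\cap\{z_j=s\}=\supp\mu_{j,s}.
$$
\end{cor}

\begin{proof}
Take $j=1$ and write $\Omega=\Omega_1\times\Omega'$. The inclusion $\supset$
clearly holds for almost all $s$. For each polydisc $Q\subset\Omega'$ with rational
center and radii, let $G_Q$ be the set of $s$ such that $\mu_{1,s}$ vanishes in
$Q$. Almost every $s$ has the following two properties: it is a point of density of
each set $G_Q$ that contains it, and $|\mu|(\{z_1=s\})=0$.

Fix such an $s$, and let $b\in\Omega'$ be a point outside $\supp\mu_{1,s}$. Choose
$Q\ni b$ with $s\in G_Q$, and a polydisc $Q'\subset Q$ centered at $b$. Put
$P_r=\{|z_1-s|<r\}\times Q'$. If $1\in J$, then
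$$
\sigma_J(P_r)\le C\lambda\big(\{|z_1-s|<r\}\setminus G_Q\big)=o(r^2).
$$
If $1\notin J$, then for almost all $t$ the finite set $\supp\mu^J_t$ does not meet
$\{z_1=s\}$, and so it does not meet $P_r$ when $r$ is small. Hence
$\sigma_J(P_r)\to0$. By Proposition~\ref{lower}, $(s,b)\notin\supp\mu$.
\end{proof}

\section{The analyticity of the support}

In view of Lemma~\ref{struct}, the essential part of Theorem~\ref{main} is the
following statement.

\begin{prop}\label{analytic}
If $\mu\in\F_q(\Omega)$, then $\supp\mu$ is locally contained in an analytic set of
dimension at most $q$.
\end{prop}

The analytic set is produced by means of traces.

\begin{lma}\label{equations}
Let $\mu$ be $\dbar$-closed and of order zero in a bounded open set
$V\subset\C^n$. Let $F\colon V\to\Delta$ be a holomorphic map to a domain in $\C^q$
that is proper on $S=\supp\mu$. Assume that the fiber $S\cap F^{-1}(t)$ is finite,
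and that \eqref{atoms} holds for all polynomials $g$, for all $t$ in a set $E$ that
is not a null set. Then there are $G_1,\ldots,G_n\in\O(V)$ that vanish on
$S\cap F^{-1}(E)$ and whose common zero set has dimension at most $q$.
\end{lma}

\begin{proof}
By \eqref{mean} and \eqref{atoms}, Lemma~\ref{hankel} applies for each $i$, with $K$
a polydisc that contains $V$. Put $G_i(x)=P_i(F(x),x_i)$. The common zero set meets
each fiber of $F$ in a finite set, so its dimension is at most $q$. If $t\in E$,
then $\sum\theta(x)G_i(x)g(x)=0$ for all polynomials $g$, the sum being over
$S\cap F^{-1}(t)$. Hence $G_i$ vanishes at each point of this fiber.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{analytic}]
The case $q=0$ is trivial. Assume that $q\ge1$ and that the statement holds for
$q-1$. Put $S=\supp\mu$. Let $\Sigma\subset S$ be the closed set of points near
which $S$ is not contained in any analytic set of dimension at most $q$. We first
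show that $\Sigma$ has small projections, and then that it is empty.

\smallskip\noindent
{\it Step 1. The projection of $\Sigma$ on each coordinate axis has zero area.}

Consider the first coordinate, and put $S_s=S\cap\{z_1=s\}$. By
Corollary~\ref{suppslice}, the induction hypothesis and Lemma~\ref{struct}, there
is a set $T$ of full measure with the following property. For $s\in T$, the set
$S_s$ equals $\supp\mu_{1,s}$, it is empty or analytic of pure dimension $q-1$, and
$\mu_{1,s}$ has the form \eqref{omega}.

We use the charts $V=\Delta\times D\Subset\Omega$ adapted to $S$ with coordinates
$(F,w)$, where $F=(z_1,u)$ and $(u,w)\in\C^{q-1}\times\C^p$ are linear coordinates
in $z_2,\ldots,z_n$. We require that the linear map and the polydiscs have rational
data, so there are countably many such charts. If $s\in T$, then each $x\in S_s$
lies in one of them. Indeed, $x$ is isolated in $S_s\cap\{u=u(x)\}$ for an open
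dense set of choices of $u$. We can then choose $D$ such that $S$ does not meet
$\{F(x)\}\times\partial D$, and finally a small $\Delta$, since $S$ is closed. It is
therefore enough to prove, for a fixed chart $V$, that $\Sigma\cap V$ does not meet
$\{z_1=s\}$ for almost all $s$.

By \eqref{hyp}, for almost all $s$ and all polynomials $g$, the function
$\Lambda(g)(s,\cdot)$ is, up to a nonzero constant, the trace of $g\mu_{1,s}$ under
$u$. Thus for almost all $s$, formula \eqref{atoms} holds at $t=(s,u)$ for almost
all $u$. Let $E$ be the set of these points $t$. It is not a null set, by Fubini's
theorem, so Lemma~\ref{equations} provides functions $G_1,\ldots,G_n$. For almost
all $s$ they vanish on a dense subset of $S_s\cap V$, because $u$ is an open map on
$S_s\cap V$. Hence they vanish on all of $S_s\cap V$.

The current $G_i\mu$ is locally in $\F_q$, and we have shown that its slice by
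$\{z_1=s\}$ vanishes for almost all $s$. By Corollary~\ref{suppslice}, its support
does not meet $\{z_1=s\}$ for almost all $s$. Near a point where all the currents
$G_i\mu$ vanish, $S$ is contained in the common zero set of the $G_i$, so such a
point is not in $\Sigma$. This completes Step~1.

\smallskip\noindent
{\it Step 2. The set $\Sigma$ is empty.}

Suppose that $a\in\Sigma$, and let $\bar B\subset\Omega$ be a closed ball with
center $a$ and radius $r$. By Step~1, \eqref{rho} and \eqref{rhoest}, there is a
function $\rho$, holomorphic near $\Sigma\cap\bar B$, such that $\rho(a)=0$ and
$\Re\rho>3r^2/4$ on $\Sigma\cap\partial B$. The function
$$
\psi=-\Re\rho+\tfrac14|z-a|^2
$$
vanishes at $a$ and is negative on $\Sigma\cap\partial B$. So its maximum over
$\Sigma\cap\bar B$ is attained at a point of $B$, which we take as the origin. In a
small ball $B'$ about $0$ we can write $\psi-\psi(0)=\Re f_0+|z|^2/4$, where $f_0$ is
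holomorphic and $f_0(0)=0$. Then $\Re f_0\le-|z|^2/4$ on $\Sigma\cap B'$.

By Lemma~\ref{struct}, $A=(S\setminus\Sigma)\cap B'$ is empty or an analytic subset
of $B'\setminus\Sigma$ of pure dimension $q$, and $\mu$ has the form \eqref{omega}
there. The set $A$ has countably many irreducible components. Add to $f_0$ a small
generic quadratic form. We obtain a holomorphic function $f$ that is nonconstant on
each component of $A$ and satisfies
\begin{equation}\label{peak}
f(0)=0,\qquad \Re f\le-|z|^2/8\quad\text{on }\Sigma\cap B'.
\end{equation}
(Choose points $x\neq\pm x'$ on each component. The quadratic forms for which
$f(x)=f(x')$ lie in a proper affine subspace.) Since $0\notin A$, we can next choose
generic linear forms $u_2,\ldots,u_q$ such that the map $F=(f,u_2,\ldots,u_q)$ has
only isolated zeros on $A$.

By \eqref{peak}, $S\cap F^{-1}(0)$ is countable. It therefore avoids the boundary of
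some smaller ball $B''$ about $0$. If $\Delta$ is a small ball about $0$ in $\C^q$
and $V=B''\cap F^{-1}(\Delta)$, then $F\colon S\cap V\to\Delta$ is proper. Over the
half ball $\Delta^+=\{t\in\Delta:\Re t_1>0\}$ there are no points of $\Sigma$, so
\eqref{atoms} holds for almost all $t\in\Delta^+$. Lemma~\ref{equations} gives
functions $G_1,\ldots,G_n\in\O(V)$ that vanish on a dense subset of
$S\cap V\cap\{\Re f>0\}$, and hence on all of this set.

Let $x\neq0$ be a point of $S\cap V$ with $\Re f(x)\ge0$. By \eqref{peak}, $x\in A$.
On each irreducible branch of $A$ at $x$ the function $f$ is nonconstant, and hence
open. Each branch thus meets $\{\Re f>0\}$, and so $G_i$ vanishes identically on
it. It follows that
$$
\Re f<0\quad\text{on }\supp(G_i\mu)\setminus\{0\}.
$$
Apply Lemma~\ref{minp} to $G_i\mu$ and the function $-f$, in a polydisc
$U\Subset V$ centered at $0$. By compactness, $-\Re f$ has a positive lower bound on
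the part of $\supp(G_i\mu)\cap U$ outside $\frac12\bar U$. Since $f(0)=0$, we
conclude that $0\notin\supp(G_i\mu)$.

This holds for each $i$. So near $0$ the set $S$ is contained in the common zero set
of the $G_i$, which contradicts that $0\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and its corollaries]
If (ii) holds, then $\mu$ is locally in $\F_q$, and (i) follows from
Proposition~\ref{analytic} and Lemma~\ref{struct}. By Eilenberg's inequality,
\cite[2.10.25]{F}, a set of locally finite $\H^{2q}$-measure meets almost every
coordinate $p$-plane in a locally finite set. This shows that (i) implies (ii), and
it also proves Corollary~\ref{size}.

A $d$-closed current of pure bidegree is $\dbar$-closed. So in
Corollary~\ref{chain} the support is analytic of pure dimension $q$. It remains to
apply the support theorem: a $d$-closed current of order zero and bidimension
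$(q,q)$ supported by such a set is a linear combination of the Lelong currents of
its irreducible components, see \cite[Chapter~III, Section~2]{De}.
\end{proof}

\section{Currents of higher order}

In this section we prove Theorem~\ref{higher}. Recall from
\cite[proof of Lemma~3.3]{An} that if $Z=\{v=0\}$ in local coordinates $(z,v)$, then
each $(n,p)$-current $\nu\in\CH_Z$ is locally a finite sum
\begin{equation}\label{normal}
\nu=\sum_\alpha a_\alpha(z)\,\dbar\frac{1}{v_1^{\alpha_1+1}}\w\ldots\w
\dbar\frac{1}{v_p^{\alpha_p+1}}\w dz\w dv.
\end{equation}
Here $a_\alpha$ is holomorphic, and $a_\alpha dz$ is a nonzero constant times the
direct image of $v^\alpha\nu$ under $(z,v)\mapsto z$. Together with the SEP, this
shows that the support of a current in $\CH_Z$ is a union of irreducible components
of $Z$.

A thin set $S$ has locally finite $\H^{2q}$-measure. In particular
$\H^{2q+1}(S)=0$, so in local coordinates each point lies on a $p$-plane that meets
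$S$ in a set of zero length, \cite[Lemma~2]{S1}. This plane contains small
polydiscs about the point whose boundaries avoid $S$. Hence the charts adapted to
$S$ cover $X$. We will construct a Coleff-Herrera current in each chart and then
show that these currents agree. For this we need to localize and to deform traces.

\begin{lma}\label{local}
Let $T$ be a closed set of locally finite $\H^{2q}$-measure, and let
$V=\Delta\times D$ be a chart adapted to $T$. Let $\nu$ be a $\dbar$-closed current
with support in $T$, all of whose traces in $V$ vanish.

\noindent (a) If $U\subset V$ and $\Delta'\subset\Delta$ are open and
$\pi\colon T\cap U\cap\pi^{-1}\Delta'\to\Delta'$ is proper, then
$\pi_*(g\nu|_U)=0$ in $\Delta'$ for all $g\in\O(U)$.

\noindent (b) Suppose that in an open set $V'\subset V$ the set $T$ is a variety of
pure codimension $p$ on which $\pi$ has discrete fibers, and that $\nu\in\CH_T$
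there. Then $\nu=0$ in $V'$.
\end{lma}

\begin{proof}
Almost every fiber of $\pi$ on $T$ is finite, so it suffices to prove (a) near a
point $t\in\Delta'$ with finite fiber. Over a small neighborhood of $t$, the set $T$
is contained in small disjoint polydiscs centered at the points of the fiber. By
properness we can arrange that each of them either lies in $U$ or avoids $T\cap U$.
We can also arrange that some linear form maps their closures to disjoint discs.
Consider the function that equals $g$ on the polydiscs of the first kind and $0$ on
the others. By Runge's theorem and Taylor expansion, it is a uniform limit of
polynomials there. Since all traces of $\nu$ vanish, (a) follows.

In (b), $\pi$ is a coordinate system on $T$ at a dense set of regular points. Near
these points $\nu=0$ by (a) and \eqref{normal}. Hence $\nu=0$ in $V'$.
\end{proof}

The computation in the next proof is familiar from the theory of the Abel
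transform, cf.\ \cite{HP}.

\begin{lma}\label{deform}
Let $\nu$ be $\dbar$-closed in $U$, let $F,H\colon U\to\C^q$ be holomorphic, and put
$F_s=F+sH$. Let $\Gamma\subset\C$ be a domain that contains $0$, and let
$\Delta'\subset\C^q$ be open. Assume that the sets $\supp\nu\cap F_s^{-1}\Delta'$,
$s\in\Gamma$, lie in a fixed compact subset of $U$. If $F_*(g\nu)=0$ in $\Delta'$
for all $g\in\O(U)$, then the same holds for each $F_s$, $s\in\Gamma$.
\end{lma}

\begin{proof}
For a test function $\phi$ in $\Delta'$, put
$$
R(s;g,\phi)=\la\nu,g\,\phi(F_s)\,d\bar F_{s,1}\w\ldots\w d\bar F_{s,q}\ra.
$$
The $\bar s$-derivative of the form on the right is $\dbar$ of
$$
g\,\phi(F_s)\sum_j(-1)^{j-1}\bar H_j\bigwedge_{k\ne j}d\bar F_{s,k},
$$
so $R$ is holomorphic in $s$. Moreover,
$$
\frac{\partial}{\partial s}R(s;g,\phi)
=\sum_jR\Big(s;gH_j,\frac{\partial\phi}{\partial t_j}\Big).
$$
By iteration, all derivatives of $R$ vanish at $s=0$.
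\end{proof}

\begin{prop}\label{chart}
Let $\mu$ and $S$ be as in Theorem~\ref{higher}, and let $V=\Delta\times D$ be a
chart adapted to $S$. There is a unique Coleff-Herrera current $\mu_V$ in $V$ with
support in $S$ that has the same traces as $\mu$ in $V$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma~\ref{local}(b). For the existence, let $D$ be centered
at $0$, and consider $\Lambda\colon\C[w]\to\O(\Delta)$ for $F=\pi$. By \eqref{mean}
and the Cauchy estimates, $|\Lambda_t(g)|\le C_t\sup_K|g|$ for a closed polydisc
$K\subset D$ centered at $0$.

Fix balls $\Delta_0\Subset\Delta_1\Subset\Delta$. Let $m$ be the order of $\mu$ near
the compact set $S\cap\pi^{-1}\bar\Delta_1$. For a sequence $\epsilon\to0$, cover this
set by at most $C\epsilon^{-2q}$ balls of radius $\epsilon$, each of which meets it.
Let $N_\epsilon(t)$ be the number of these balls whose center projects to a point
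within distance $2\epsilon$ of $t$. The integrals $\int N_\epsilon\,d\lambda$ are
bounded. So for a suitable $N$, the inequality $N_\epsilon\le N$ holds on at least
half of $\Delta_0$ for every $\epsilon$. Consequently there is a set of positive
measure of points $t\in\Delta_0$ such that $N_\epsilon(t)\le N$ for infinitely many
$\epsilon$.

Fix such a $t$, such an $\epsilon$, and an index $i$. Let $c_1,\ldots,c_N$ be the
$w_i$-coordinates of the centers of the balls counted by $N_\epsilon(t)$, completed
by zeros if necessary, and put
$$
Q_\epsilon(w_i)=\prod_{\ell=1}^N(w_i-c_\ell)^{2q+m+1}.
$$
In \eqref{mean} we may insert a cutoff function that equals $1$ near these balls, is
supported in the doubled balls, and has derivatives of order $k$ bounded by
$C_k\epsilon^{-k}$. On the doubled balls, the derivatives of $Q_\epsilon$ of order
$k\le m$ are $O(\epsilon^{2q+m+1-k})$. Hence $\Lambda_t(Q_\epsilon g)=O(\epsilon)$ for
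each polynomial $g$. A subsequence of the $Q_\epsilon$ converges to a monic
polynomial $Q_t$, and $\Lambda_t(Q_tg)=0$ for all $g$.

Lemma~\ref{hankel} now gives monic polynomials $P_i(z,w_i)$, $i=1,\ldots,p$, whose
common zero set $Y$ lies in $\Delta\times K$. The $\O(\Delta)$-linear extension of
$\Lambda$ factors through the free module $M=\O(\Delta)[w]/(P_1,\ldots,P_p)$. The
Coleff-Herrera product $\mu^P$ belongs to $\CH_Y$, see \cite[Section~2]{An}. Up to a
nonzero constant, the trace of $g\,\mu^P\w dz\w dw$ is given by
$$
{\rm Res}(g)=\int_{|w_i|=R_i'}\frac{g\,dw}{P_1\cdots P_p},
$$
where the torus lies in $D$ and surrounds $K$. Indeed, both functions are
holomorphic. Outside a hypersurface in $\Delta$ the roots of the $P_i$ are locally
holomorphic with constant multiplicities, and there the formula reduces to Cauchy's
formula.

The pairing ${\rm Res}(gh)$ on $M$ is perfect, since it is a tensor product of
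one-variable pairings whose matrices are anti-triangular with units on the
anti-diagonal. So there is $h\in\O(\Delta)[w]$ such that
$\mu_V=h\,\mu^P\w dz\w dw$ has the same traces as $\mu$ for all polynomials $g$. By
approximation this holds for all $g\in\O(V)$. Finally, apply Lemma~\ref{local}(b) to
$\mu-\mu_V$, with $T=S\cup Y$ and $V'=V\setminus S$. It shows that $\mu_V$ has support
in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
We must show that $\mu_V=\mu_{V'}$ on the intersection of two adapted charts, with
projections $\pi$ and $\pi'$. Let $W\subset S$ be the union of the supports of these
two currents in $V\cap V'$, and let $x$ be a regular point of $W$. It suffices to
prove that $\mu_V-\mu_{V'}$ vanishes near some point of the component of $W_{reg}$
that contains $x$.

We may assume that $\pi$ and $\pi'$ are coordinate systems on $W$ at $x$. To see
this, take a polydisc $\Delta_1\Subset\Delta$ that contains $\pi(x)$. For a small
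matrix $L$, the set $\{z+Lw\in\Delta_1,\ w\in D\}$ is an adapted chart that contains
$x$. By Lemma~\ref{deform} and polynomial approximation, the traces of $\mu-\mu_V$
in this chart vanish. For generic $L$, the projection $z+Lw$ is a coordinate system
on $W$ at $x$. We treat $\pi'$ in the same way.

Since $S$ has locally finite $\H^{2q}$-measure, the density theorem,
\cite[2.10.19]{F}, provides a point $y\in W$ close to $x$ such that
\begin{equation}\label{dens}
\H^{2q}\big((S\setminus W)\cap B_r\big)=o(r^{2q}),
\end{equation}
where $B_r$ is the coordinate ball with center $y$ and radius $r$. Take $y$ as the
origin. After composing the projections with affine automorphisms of $\C^q$, we may
assume that $\pi(0)=\pi'(0)=0$ and that $d\pi=d\pi'$ on the tangent space of $W$ at
$0$. Put $F_s=\pi+s(\pi'-\pi)$. Then there is $c>0$ such that
\begin{equation}\label{trans}
|F_s(\zeta)|\ge c|\zeta|,\qquad \zeta\in W\text{ near }0,\quad 0\le s\le1.
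\end{equation}

By \eqref{dens} and Eilenberg's inequality, there is $r'\in(r/2,r)$ such that the set
$A_r=(S\setminus W)\cap\partial B_{r'}$ satisfies $\H^{2q-1}(A_r)=o(r^{2q-1})$. Hence
$[0,r]\times A_r$ has $\H^{2q}$-measure $o(r^{2q})$. The map
$(\tau,\zeta)\mapsto F_{\tau/r}(\zeta)$ is Lipschitz on $[0,r]\times B_r$, with a
constant independent of $r$. It follows that the union of the sets $F_s(A_r)$,
$0\le s\le1$, has Lebesgue measure $o(r^{2q})$.

Fix $\delta<c/2$ so small that $\pi'(W\cap B_{r/2})$ contains the ball
$|t|<\delta r$ for all small $r$. For small $r$ this ball contains a point $t_0$
outside the union just considered. In view of \eqref{trans},
$$
t_0\notin F_s(S\cap\partial B_{r'}),\qquad 0\le s\le1.
$$
By compactness, this remains true for $s$ in the closure of a connected neighborhood
$\Gamma$ of $[0,1]$, and for all points of a closed ball $\bar\Delta'$ about $t_0$.

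Put $U=B_{r'}$ and let $g\in\O(U)$. By Lemma~\ref{local}(a), the direct image of
$g(\mu-\mu_V)|_U$ under $\pi$ vanishes in $\Delta'$. By Lemma~\ref{deform}, so does its
direct image under $\pi'$. By Lemma~\ref{local}(a) again, the direct image of
$g(\mu-\mu_{V'})|_U$ under $\pi'$ vanishes in $\Delta'$. Thus
$$
\pi'_*\big(g(\mu_V-\mu_{V'})|_U\big)=0\quad\text{in }\Delta'.
$$
For small $r$, the set $U$ lies in a coordinate neighborhood with coordinates
$(\pi',v)$ in which $W=\{v=0\}$. By \eqref{normal}, $\mu_V-\mu_{V'}$ vanishes near the
point of $W\cap U$ that lies over $t_0$, as required.

The currents $\mu_V$ therefore patch to a Coleff-Herrera current on $X$. It has the
stated properties, and it is unique, by Proposition~\ref{chart}.
\end{proof}

\section{Sharpness of the hypotheses}\label{sharp}

We finish with three examples. The first two use a construction of Wolff, \cite{W}.
Choose disjoint discs with centers $a_k$ and radii $r_k<1/2$ that fill the unit disc
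up to a null set, and put
$$
u(z)=\sum_k\frac{r_k^2}{z-a_k}-\frac1z.
$$
The series converges in $L^1_{loc}$, and $u=0$ for $|z|>1$ by the mean value
property. Furthermore,
$\partial u/\partial\bar z=\pi\sum r_k^2\delta_{a_k}-\pi\delta_0$ is a finite measure
with infinitely many atoms.

\begin{ex}[Countable slices]
The $(0,p)$-current
$$
\dbar\big(u(z_1)\cdots u(z_{q+1})\big)\w\dbar\frac{1}{z_{q+2}}\w\ldots\w\dbar\frac1{z_n}
$$
is nonzero, $\dbar$-closed and of order zero. It is concentrated on a countable union
of coordinate $q$-planes, and this union meets almost every coordinate $p$-plane in a
countable set. Its support is compact, so it is not a Coleff-Herrera current. Thus
countable slices are not enough in Theorem~\ref{main}, and $\sigma$-finite measure is
not enough in Corollary~\ref{size}.
\end{ex}

\begin{ex}[One exceptional direction]
The current $\dbar u(z_1)\w\ldots\w\dbar u(z_p)$ is $\dbar$-closed and of order zero.
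It is concentrated on a set that avoids almost every plane $\{z_J=t\}$, for each $J$
other than $\{p+1,\ldots,n\}$. Its support is not analytic of codimension $p$. So no
family of coordinate planes can be left out of Theorem~\ref{main}.
\end{ex}

\begin{ex}[An essential singularity]
In $\C^2$, with coordinates $(z,w)$, let $f=e^{1/w}$. Partition $\{w\neq0\}$ into a
locally finite family of cubes $Q_k$, so small that
$$
\sum_k{\rm diam}(Q_k)\int_{Q_k}|f|\,d\lambda<\infty.
$$
Choose $b_k\in Q_k$ and put $c_k=\int_{Q_k}f\,d\lambda$. The series
$$
\tilde f=\sum_k(f1_{Q_k}-c_k\delta_{b_k})
$$
converges to a distribution of order at most $1$ in $\C^2$. It equals $f$ outside the
closed set $S=\{w=0\}\cup\{b_1,b_2,\ldots\}$, which has locally finite $\H^2$-measure.

The current $\mu=\dbar\tilde f\w dz\w dw$ has support in $S$. Take an adapted polydisc
centered at the origin. By Stokes' theorem, the trace of $w^k\mu$ is $dz$ times a
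nonzero multiple of the residue of $w^ke^{1/w}$ at $0$, which is $1/(k+1)!$. On the
other hand, a Coleff-Herrera current with support in $S$ is supported by $\{w=0\}$, and
so it is locally annihilated by a power of $w$. No such current has the same traces as
$\mu$. Thus Theorem~\ref{higher} fails if the support is only assumed to have locally
finite Hausdorff measure.
\end{ex}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
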